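\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*),itemsep=2pt,topsep=2pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Lor}{\mathbf L^3}
\newcommand{\Resp}{\mathcal R}
\newcommand{\Sol}{\mathcal V}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Boundary rigidity of Lorentz lifts\\ and a discrete Plateau problem for s-embeddings}
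\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The s-embeddings of the Ising model and the t-embeddings of the dimer model lift to surfaces in $\R^{2,1}$ and $\R^{2,2}$. We prove that, in the limit of small mesh, this surface is determined by the boundary correlations of the model. If one lift is uniformly spacelike above a small scale, then every lift with the same boundary and the same boundary measurement is uniformly close to it. Nothing is assumed about the second graph or its weights. In particular, no number of Miquel or star-triangle moves can displace the surface. This leads to discrete maximal surfaces on all well-connected graphs, for both models, with a polynomial Weierstra\ss{} representation. In $\R^{2,1}$ they solve a discrete Plateau problem: every acausal null polygon bounds exactly one maximal s-embedding of each well-connected graph. These s-embeddings converge to the smooth solution, uniformly in the choice of graph.
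\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A planar Ising model can be drawn as an \emph{incircular net}, or \emph{s-embedding} \cite{Che}. A planar bipartite dimer model can be drawn as a \emph{conical net}, or \emph{t-embedding} \cite{KLRR,CLR1}. The drawings lift to surfaces in Lorentz space $\Lor=\R^{2,1}$ and in $\R^{2,2}$, and the lift governs the model at large scales \cite{Mah}. Under regularity assumptions, lifts that converge to a maximal surface give conformally invariant limits \cite{CLR2,Park}. Chelkak, Laslier and Russkikh \cite{CLR2} asked for a notion of maximality at the discrete level. Affolter, Dellinger, M\"uller, Polly and Smeenk \cite{ADMPS} gave one, based on orthogonal circle patterns. Their nets discretize curvature-line parametrizations and their associated families. The construction is tied to this special geometry and to the Ising model, and it does not prescribe a boundary curve in $\Lor$.

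To treat arbitrary graphs we first answer a more basic question: which data of the model does the surface depend on? Miquel moves and star-triangle moves change the graph and the weights, but not the boundary correlations. One move shifts one vertex by a small amount. However, the number of moves is unbounded, and they can rearrange the whole graph. So it is not clear that the surface survives.

In the first part of the paper we show that it does. The assumption $\Lip(\kappa,\delta)$ of \cite{CLR1} says that a lift has slope at most $\kappa<1$ at distances above $\delta$. We prove the following.
\begin{enumerate}
\item Suppose that one lift satisfies $\Lip(\kappa,\delta)$. Then every lift with the same boundary and the same boundary measurement lies within distance $\varepsilon$ of it. Here $\varepsilon\to0$ as $\delta\to0$, at a rate that depends only on $\kappa$ and the diameter (Theorem~\ref{th:rigidity}).
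\item Achronal lifts converge to a given uniformly spacelike Lipschitz surface if and only if their boundary data converge to those of that surface (Theorem~\ref{th:convergence}).
\end{enumerate}
There are no conditions on degrees, angles, weights or fatness of faces. In (i) we do not even assume that the second embedding has small faces. This is part of the conclusion.

On a \emph{fixed} reduced graph, the boundary measurement is known to determine the weights \cite{Pos,GP}, as it does for resistor networks \cite{CIM}. These results do not compare the geometry of different graphs. The continuous counterpart is Calder\'on's problem, which Astala and P\"aiv\"arinta solved in the plane for bounded measurable conductivities \cite{AP}. See \cite{ALP} for anisotropic and degenerate conductivities, \cite{AC,FKR} for stability under $G$-convergence, and \cite{BDG} for reconstruction by networks. These uniqueness theorems require some ellipticity of \emph{both} media, and our second medium has none. We use the exponential solutions of \cite{AP} on one side only. On the other side we use only the fact that discrete solutions preserve orientation. The link between the two sides is a theorem of Gleason--Kahane--\.Zelazko type for Beltrami equations (Theorem~\ref{th:gkz}).

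In the second part we call a t-embedding \emph{maximal} if it has exactly the boundary data of a smooth maximal surface spanning its boundary. Maximal t-embeddings exist on all reduced graphs of the top cell, are preserved by Miquel moves, and have weights that depend only on the conformal type of the surface (Theorem~\ref{th:maximal}). For incircular nets we solve the Plateau problem and prove convergence (Theorem~\ref{th:plateau}). The construction of the nets rests on \cite{Pos,GP,Gal}. That they approximate the smooth surface follows from (i).

Our estimates come from compactness and give no explicit rate. Unlike the definition in \cite{ADMPS}, our notion of maximality is not a local condition. We prescribe an arbitrary boundary polygon only in $\Lor$; in $\R^{2,2}$ we start from Weierstra\ss{} data.

\subsection{Plan of the paper}

Section~\ref{sec:response} defines the response of a lift. In Section~\ref{sec:approx} we approximate continuous solutions by discrete ones. Sections~\ref{sec:exp} and~\ref{sec:gkz} contain the analysis of the Beltrami equation, and Section~\ref{sec:rigidity} contains the two rigidity theorems. In Section~\ref{sec:scherk} we describe smooth maximal surfaces with null boundary. We discretize them in Section~\ref{sec:maximal} and solve the Plateau problem in Section~\ref{sec:plateau}.

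\section{Lifts and their response}\label{sec:response}

We identify $\R^{2,2}$ with $\C\times\C$, with quadratic form $|z|^2-|w|^2$, and $\Lor$ with $\C\times\R$. A \emph{polygon} $\Omega\subset\C$ is the closed region bounded by a simple polygonal curve with specified vertices. The \emph{lift} of a map $O:\Omega\to\C$ is its graph. We call $O$ \emph{achronal} if it is $1$-Lipschitz for the Euclidean distance. It satisfies $\Lip(\kappa,\delta)$ if it is achronal and
\[
|O(z)-O(z')|\le\kappa|z-z'|\qquad\text{whenever } |z-z'|\ge\delta .
\]
Throughout, $0<\kappa<1$.

\begin{definition}
A \emph{t-embedding} is a face-to-face subdivision of a polygon into convex faces, together with a continuous \emph{origami map} $O$ that is an isometry on each face. A face is \emph{white} if $O$ preserves its orientation and \emph{black} otherwise. Faces that share an edge must have different colors.
\end{definition}

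We denote a t-embedding by its origami map. The edge lengths are the dimer weights on the dual graph. An incircular net becomes a t-embedding when each quad is cut into four triangles at its incenter. On the vertices of the net, $O$ is then the real height function of the Lorentz lift \cite{KLRR,CLR1}.

\begin{definition}
Let $O$ be locally $1$-Lipschitz. A \emph{solution} for $O$ is a continuous complex function $U\in W^{1,2}_{\rm loc}$ such that
\begin{equation}\label{eq:solution}
dU=F\,dz+\bar F\,dO
\end{equation}
almost everywhere, for some \emph{coefficient} $F\in L^2_{\rm loc}$. If $O$ is defined on a polygon, its \emph{response} $\Resp(O)$ is the space of restrictions to the boundary vertices of those solutions that are continuous up to the boundary and have bounded coefficient.
\end{definition}

For a t-embedding, the solutions are the primitives of the t-holomorphic functions of \cite{CLR1}. Solutions form a real vector space, which contains the constants and the functions
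\[
r^O_\alpha=\alpha z+\bar\alpha\,O,\qquad \alpha\in\C .
\]
Since $U_z=F+\bar FO_z$ and $U_{\bar z}=\bar FO_{\bar z}$, every solution has Jacobian $J_U\ge0$. If $O$ is $\kappa$-Lipschitz, then
\begin{equation}\label{eq:jacobian}
J_U\ge(1-\kappa)^2|F|^2,\qquad |DU|\le2|F| ,
\end{equation}
so solutions are quasiregular.

Let $O$ be a t-embedding. On a white face we have $dO=\eta^2dz$ with $|\eta|=1$. There $U$ is holomorphic with derivative in $\eta\R$, hence complex affine. On a black face we have $dO=\eta^2d\bar z$, and $U$ takes values in a line parallel to $\eta\R$. The derivatives on the white faces form an element of the kernel of the Kasteleyn matrix. Write the $j$-th boundary edge as $(\Delta_jz,\Delta_jO)=(\lambda_j\tilde\lambda_j,\bar\lambda_j\tilde\lambda_j)$. Then
\begin{equation}\label{eq:measurement}
\Resp(O)=\{U:\ \Delta_jU=x_j\tilde\lambda_j\text{ for all $j$, for some }x\in C\},
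\end{equation}
where $C\subset\R^n$ consists of the boundary values of this kernel. In the gauge fixed by $\lambda$, the space $C$ is the \emph{boundary measurement} of the dimer model \cite{Pos,Gal}. For an incircular net it is an explicit function of the matrix of boundary spin correlations \cite{GP}. Miquel moves (urban renewal) and star-triangle moves do not change it \cite{Pos,KLRR,GP}.

The next lemma is all that we will know about the second embedding in the rigidity theorem.

\begin{lemma}\label{lem:range}
Let $U$ be a solution for a t-embedding $O$, and let $\gamma$ be the closed polygonal curve through its values at the boundary vertices. If $y\notin\gamma$ and $\gamma$ has winding number zero about $y$, then $U(v)\neq y$ for every vertex $v$. In particular, the maximum of $|U|$ over the vertices is attained on the boundary.
\end{lemma}

\begin{proof}
Triangulate the black faces by diagonals and interpolate the vertex values of $U$ affinely. Then $J_U\ge0$ on every piece, and $U$ maps the boundary to $\gamma$. Suppose that $U(v)=y$. The vertex $v$ is interior, so it lies on a white face. For small generic $\alpha$, the map $U+r^O_\alpha$ is nondegenerate on this face. It therefore takes a regular value $y'$ close to $y$. All preimages of $y'$ count positively, so the perturbed boundary curve winds around $y'$. For $\alpha$ and $y'-y$ small this contradicts the assumption.
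\end{proof}

\section{Approximation of solutions}\label{sec:approx}

From now on $\vartheta:\C\to\C$ is $\kappa$-Lipschitz with compact support, and $\Sol$ is the space of solutions for $\vartheta$ on the whole plane. By Kirszbraun's theorem, every $\kappa$-Lipschitz map on a bounded set extends to such a $\vartheta$.

The following proof works in the T-graph coordinate of \cite{CLR1}, where the equation has nondivergence form; compare \cite{BCLR} for Tutte embeddings. The classical gradient bound for such equations does not depend on ellipticity.

\begin{lemma}\label{lem:approx}
Let $O_m$ be achronal maps on polygons $\Omega_m$ in a fixed disk, with $\varepsilon_m=\sup_{\Omega_m}|O_m-\vartheta|\to0$. For every $U\in\Sol$ there are solutions $U_m$ for $O_m$, with bounded coefficients, such that $\sup_{\Omega_m}|U_m-U|\to0$.
\end{lemma}

\begin{proof}
Put $O_m=\vartheta$ at all points with distance at least $\varepsilon_m/(1-\kappa)$ from $\Omega_m$. The result is $1$-Lipschitz, so it extends to a $1$-Lipschitz map on $\C$. Now $O_m\to\vartheta$ uniformly, and all these maps vanish outside some disk $|z|\le\rho$ that contains the polygons. Let $B$ be the disk $|z|<\rho+2$. Near $\partial B$ the function $U$ is holomorphic, so $g=\Re U|_{\partial B}$ is smooth. Hence there is an $M$ such that at each point of $\partial B$, the function $g$ is touched from above and from below by affine functions of slope at most $M$.

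First let $O$ be smooth, with Lipschitz constant less than $1$ and with support in $|z|\le\rho+1$. Then $p=z+\bar O$ is a diffeomorphism of $\bar B$ that is the identity near $\partial B$. Put $q=z-\bar O$. For a function $u+iv$, Equation~\eqref{eq:solution} reads
\[
du=\Re(F\,dp),\qquad dv=\Im(F\,dq).
\]
Use $p=p_1+ip_2$ as the coordinate and write $q=q_1+iq_2$. The first equation says $F=u_1-iu_2$. The form $\Im(F\,dq)$ is then closed if and only if
\begin{equation}\label{eq:nondiv}
(\partial_2q_2)\,u_{11}-(\partial_1q_2+\partial_2q_1)\,u_{12}+(\partial_1q_1)\,u_{22}=0 .
\end{equation}
This equation is elliptic because $\langle dp,dq\rangle=|dz|^2-|dO|^2>0$. Let $u\in C^\infty(\bar B)$ solve it with boundary values $g$. Affine functions solve \eqref{eq:nondiv}, so $|\nabla u|\le M$ on $\partial B$. Divide \eqref{eq:nondiv} by the coefficient of $u_{22}$ and differentiate in $p_1$. This shows that $u_1$ solves an elliptic equation in divergence form without lower order terms, so it obeys the maximum principle \cite[Chapter~12]{GT}. After a rotation the same holds for every directional derivative. Thus $|F|=|\nabla u|\le M$ in $B$. We fix the constant in $v$ by requiring $u+iv=U$ at a chosen point of $\partial B$.

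Apply this to mollifications of $tO_m$ and let $t\uparrow1$ as the mollification scale tends to $0$. Their derivatives converge to $DO_m$ in $L^1$, and a subsequence of the coefficients converges weak-$*$. We obtain a solution $U_m$ for $O_m$ on $B$ with $|F_m|\le M$, the same normalization, and $\Re U_m=g$ on $\partial B$.

The maps $U_m$ are $2M$-Lipschitz. Let $W$ be a subsequential limit. For each $\alpha$, the solution $U_m-r^{O_m}_\alpha$ has nonnegative Jacobian. Jacobians are weakly continuous along uniformly Lipschitz sequences. Hence, at almost every point, $W-r^\vartheta_\alpha$ has nonnegative Jacobian for all $\alpha$. At such a point choose $\alpha$ with $W_z=\alpha+\bar\alpha\vartheta_z$, which is possible since $|\vartheta_z|<1$. The Jacobian then equals $-|(W-r^\vartheta_\alpha)_{\bar z}|^2$, so $DW=Dr^\vartheta_\alpha$ at that point. Therefore $W$ is a solution for $\vartheta$. Since $\Re(W-U)$ vanishes on $\partial B$, we have $\int_BJ_{W-U}=0$. By \eqref{eq:jacobian} and the normalization, $W=U$.
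\end{proof}

\section{Exponential solutions}\label{sec:exp}

Let $\zeta=z+O(1/z)$ be the quasiconformal coordinate in which the metric $|dz|^2-|d\vartheta|^2$ is conformal. For the standard facts on quasiconformal maps used below, see \cite{AIM}. Conformality means $z_\zeta\ov{z_{\bar\zeta}}=\vartheta_\zeta\ov{\vartheta_{\bar\zeta}}$. With this identity, \eqref{eq:solution} implies
\begin{equation}\label{eq:beltrami}
U_{\bar\zeta}=\nu\,\ov{U_\zeta},\qquad \nu=\vartheta_{\bar\zeta}/\ov{z_\zeta}.
\end{equation}
At almost every point, both equations define a two-dimensional real space of differentials, so they are equivalent. We have $\|\nu\|_\infty<1$ because $r^\vartheta_1$ is quasiregular. Moreover, $\nu$ vanishes outside a disk $D_R=\{|\zeta|\le R\}$. This form of the equation also appears in \cite{Mah}.

The next two lemmas are due to Astala and P\"aiv\"arinta \cite{AP} for real $\nu$. Our $\nu$ is complex, so we include proofs along their lines. Let $\mathcal C$ and $\mathcal S$ be the Cauchy and Beurling transforms, and put $e_\xi(\zeta)=\exp(2i\Re(\xi\zeta))$.

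\begin{lemma}\label{lem:cgo}
For $\alpha,\xi\in\C$ there is a unique $f_\alpha(\cdot,\xi)\in\Sol$ such that $e^{-i\xi\zeta}f_\alpha\to\alpha$ as $\zeta\to\infty$. It is real linear in $\alpha$, depends smoothly on $\xi$, and has no zeros if $\alpha\ne0$.
\end{lemma}

\begin{proof}
Suppose that $f=e^{i\xi\zeta}M$ lies in $\Sol$, is not identically zero, and has $M\to\alpha$. Then $M$ is holomorphic near infinity. Since $f$ is quasiregular, the number of its zeros is the winding number of $M$ along a large circle. This number is zero if $\alpha\neq0$. It would be negative if $\alpha=0$, which is impossible. This proves uniqueness and the absence of zeros.

For existence put $M=\alpha+\mathcal Cg$ with $g\in L^p(D_R)$, where $p>2$ is such that $\|\nu\|_\infty\|\mathcal S\|_p<1$. Equation~\eqref{eq:beltrami} becomes
\[
g-\nu e_{-\xi}\,\ov{\mathcal Sg}-\nu e_{-\xi}\,\ov{i\xi\,\mathcal Cg}=\nu e_{-\xi}\,\ov{i\xi\alpha}.
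\]
The real linear operator on the left is a compact perturbation of an invertible one. It is injective by uniqueness, hence invertible. It depends smoothly on $\xi$ in operator norm. So $f_\alpha$ depends smoothly on $\xi$ in $W^{1,p}_{\rm loc}$, and its $\xi$-derivatives lie in $\Sol$.
\end{proof}

For $\xi\neq0$ and $|\alpha|=1$ write $f_\alpha=\alpha\exp(i\xi\varphi)$ with $\varphi=\zeta+O(1/\zeta)$. The map $\varphi$ is quasiregular of degree one, hence quasiconformal. Its dilatation is $|\nu|$, so these maps and their inverses form precompact families for uniform convergence.

\begin{lemma}\label{lem:phase}
As $|\xi|\to\infty$ we have $\varphi\to\zeta$, uniformly in $\zeta$ and $\alpha$.
\end{lemma}

\begin{proof}
By \eqref{eq:beltrami}, the inverse $\psi=\varphi^{-1}$ satisfies
\[
\bar\partial\psi=\mu\,e_{-\xi}\,\partial\psi,\qquad \mu=\frac{\bar\xi\bar\alpha}{\xi\alpha}\;\nu\circ\psi ,
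\]
and $\mu$ is supported in $D_{2R}$. Take a sequence with $|\xi|\to\infty$ along which $\psi$, $\alpha$ and $\xi/|\xi|$ converge. Then $\mu$ converges in measure. Indeed, by Lusin's theorem $\nu$ agrees with a continuous function off a small set, and the maps $\varphi$ send small sets to uniformly small sets.

The Neumann series for $\bar\partial\psi$ is
\[
\bar\partial\psi=\sum_{j\ge1}e_{-j\xi}\,g_j,\qquad g_1=\mu,\qquad g_{j+1}=\mu\,(e_{j\xi}\,\mathcal S\,e_{-j\xi})\,g_j .
\]
It converges geometrically in $L^2$, uniformly along the sequence. The operator in parentheses is a Fourier multiplier. Its symbol is a translate of the unimodular, $0$-homogeneous symbol of $\mathcal S$, and so tends pointwise to a constant. Thus the operator converges strongly. By induction each $g_j$ converges in $L^2$, and then $e_{-j\xi}g_j$ tends weakly to zero. Hence the limit of $\psi$ is holomorphic, and by its normalization it is the identity.
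\end{proof}

Write $f_\alpha=\alpha A+\bar\alpha G$. Near infinity,
\[
e^{-i\xi\zeta}A=1+m_A(\xi)/\zeta+\cdots,\qquad e^{-i\xi\zeta}G=m_G(\xi)/\zeta+\cdots .
\]
Put $c=-i\,\ov{m_G}$. Let $\partial_1$ and $\partial_2$ be the derivatives in $\Re\xi$ and $\Im\xi$.

\begin{lemma}\label{lem:dbar}
We have $\partial_1f_\alpha+\partial_2f_{i\alpha}=f_{2\ov{\alpha c}}$. Equivalently,
\begin{equation}\label{eq:dbar}
\partial_{\bar\xi}A=cG,\qquad \partial_\xi G=\bar cA .
\end{equation}
Moreover $|c|\le R$, and $\int_{|\xi|<K}|c|^2=o(K^2)$ as $K\to\infty$.
\end{lemma}

\begin{proof}
Expand $e^{-i\xi\zeta}(\partial_1f_\alpha+\partial_2f_{i\alpha})$ at infinity. The terms of order $\zeta$ cancel, and the constant term is $2i\bar\alpha m_G=2\ov{\alpha c}$. Uniqueness in Lemma~\ref{lem:cgo} gives the first identity. Its left side equals $2\alpha\,\partial_{\bar\xi}A+2\bar\alpha\,\partial_\xi G$, which gives \eqref{eq:dbar}.

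Since $f_\alpha\neq0$ for all $\alpha\ne0$, we have $|A|\neq|G|$ everywhere, and so $|G|<|A|$. Outside $D_R$ the quotient $G/A=m_G/\zeta+\cdots$ is holomorphic. The Schwarz lemma gives $|c|\le R$.

Comparing coefficients of $1/\zeta$ in \eqref{eq:dbar} gives $\partial_{\bar\xi}m_A=-i|c|^2$. By Stokes' theorem,
\[
\int_{|\xi|<K}|c|^2\le\pi K\max_{|\xi|=K}|m_A| .
\]
Finally, $\alpha m_A+\bar\alpha m_G$ is $i\xi\alpha$ times the coefficient of $1/\zeta$ in $\varphi$. That coefficient tends to zero by Lemma~\ref{lem:phase}, so $m_A=o(|\xi|)$.
\end{proof}

\section{Point evaluations}\label{sec:gkz}

Gleason, Kahane and \.Zelazko \cite{Gle,KZ} proved that a linear functional on a commutative Banach algebra is multiplicative if it maps each element into its spectrum. Their proof applies the functional to exponentials. The space $\Sol$ is not an algebra, but it has enough exponentials for a similar conclusion. The last step below adapts the degree argument of \cite{AP}.

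\begin{theorem}\label{th:gkz}
Let $L:\Sol\to\C$ be real linear. Suppose that there is a compact set $E$ such that $L(U)\in U(E)$ for all $U\in\Sol$. Then there is a point $w$ such that
\[
L(r^\vartheta_\alpha)=r^\vartheta_\alpha(w)\qquad\text{for all }\alpha\in\C .
\]
\end{theorem}

\begin{proof}
We work in the coordinate $\zeta$. Evaluation at a point $\zeta$ also satisfies the hypothesis, and we indicate it by the subscript $\zeta$ in place of $L$.

\emph{Step 1: logarithms.} Since $|L(U)|\le\sup_E|U|$, the functional commutes with derivatives in $\xi$. Write $L(f_\alpha)=\alpha A_L+\bar\alpha G_L$. Applying $L$ to the first identity of Lemma~\ref{lem:dbar} shows that $A_L$ and $G_L$ satisfy \eqref{eq:dbar}. By hypothesis $L(f_\alpha)\ne0$ for $\alpha\neq0$, so $|A_L|\neq|G_L|$. At $\xi=0$ we have $f_\alpha=\alpha$, so $A_L=1$ and $G_L=0$. Therefore $|G_L|<|A_L|$ for all $\xi$. The functions
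\[
u^\pm_L=A_L\pm\ov{G_L}
\]
have no zeros and satisfy $\partial_{\bar\xi}u^\pm_L=\pm c\,\ov{u^\pm_L}$. Let $h^\pm_L$ be their logarithms, with $h_L^\pm(0)=0$. Then
\begin{equation}\label{eq:log}
\partial_{\bar\xi}h_L^\pm=\pm c\,e^{-2i\Im h_L^\pm},\qquad |\Im(h_L^+-h_L^-)|<\pi .
\end{equation}
Moreover,
\begin{equation}\label{eq:sandwich}
\min_{|\alpha|=1}|L(f_\alpha)|=|A_L|-|G_L|\le|u_L^\pm|\le|A_L|+|G_L|=\max_{|\alpha|=1}|L(f_\alpha)| .
\end{equation}
The phases $\varphi$ are uniformly bounded on $E$, so $\Re h_L^\pm\le C|\xi|$ for some constant $C$.

\emph{Step 2: behavior at infinity.} Consider the functions $\xi\mapsto h^\pm_L(K\xi)/K$ as $K\to\infty$. By \eqref{eq:log} and Lemma~\ref{lem:dbar}, their $\bar\partial$-derivatives are bounded and tend to zero in $L^2_{\rm loc}$, hence in $L^4_{\rm loc}$. On each disk they therefore differ from holomorphic functions by a Cauchy transform that tends to zero uniformly. They vanish at $0$, and their real parts are at most $C|\xi|$. So along some sequence $K_m\to\infty$ both converge locally uniformly to entire functions, and these limits are linear. By \eqref{eq:log} the two limits have the same imaginary part. Thus there is a $w\in\C$ with
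\begin{equation}\label{eq:blowdown}
h^\pm_L(K_m\xi)/K_m\to i\xi w .
\end{equation}
For a point evaluation, \eqref{eq:sandwich} and Lemma~\ref{lem:phase} give $\Re h^\pm_\zeta(\xi)=\Re(i\xi\zeta)+o(|\xi|)$. This identifies every subsequential limit, so $h^\pm_\zeta(K\xi)/K\to i\xi\zeta$.

\emph{Step 3: the degree argument.} Fix a sign, which we omit, and fix $\xi_0\ne0$. The function $\zeta\mapsto h_\zeta(\xi_0)-i\xi_0\zeta$ is a continuous logarithm of a function that tends to $1$ at infinity. It is therefore bounded, and so $\zeta\mapsto h_\zeta(\xi_0)$ is onto $\C$. Choose $\zeta$ with $h_\zeta(\xi_0)=h_L(\xi_0)$.

Suppose that $\zeta\neq w$. By Step 2, the difference $D=h_L-h_\zeta$ has winding number $1$ along $|\xi|=K_m$ for large $m$. By \eqref{eq:log} we have $|\partial_{\bar\xi}D|\le2R|D|$. By the similarity principle, on the disk $|\xi|\le K_m$ we can write $D=e^sH$ with $s$ continuous and $H$ holomorphic. But $D$ vanishes at $0$ and at $\xi_0$, so its winding number is at least $2$. This contradiction shows that $\zeta=w$.

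Hence $u_L^\pm=u_w^\pm$ for all $\xi$, that is, $L(f_\alpha(\cdot,\xi))=f_\alpha(w,\xi)$. Apply $\partial_1$ at $\xi=0$. The solutions $\partial_1f_\alpha(\cdot,0)$ and $r^\vartheta_{i\alpha}$ are both of the form $i\alpha\zeta+O(1/\zeta)$. By Lemma~\ref{lem:cgo} they are equal, which proves the claim.
\end{proof}

\section{Boundary rigidity}\label{sec:rigidity}

We can now prove the two main theorems.

\begin{theorem}\label{th:convergence}
Let $O_m$ be t-embeddings of polygons $\Omega_m$ in a fixed disk. Suppose that the longest boundary edge of $\Omega_m$ tends to zero, and that $O_m-\vartheta\to0$ uniformly on the boundary vertices. Consider the following statements.
\begin{enumerate}
\item For each $U\in\Sol$ there are $U_m\in\Resp(O_m)$ such that $U_m-U\to0$ uniformly on the boundary vertices.
\item $\sup_{\Omega_m}|O_m-\vartheta|\to0$.
\end{enumerate}
Then (i) implies (ii), and the diameters of the faces tend to zero. If the $O_m$ are achronal, then (ii) implies (i).
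\end{theorem}

\begin{proof}
The last claim is Lemma~\ref{lem:approx}. Assume (i), and let $\varepsilon_m$ be the maximum of $|O_m-\vartheta|$ over all vertices. Suppose it is attained at $v_m$ and stays above some $\varepsilon>0$ along a subsequence. Fix a free ultrafilter on this subsequence.

For $U\in\Sol$ choose solutions $U_m$ with boundary values as in (i), and let $L(U)$ be the limit of $U_m(v_m)$ along the ultrafilter. By the maximum principle in Lemma~\ref{lem:range}, this limit is finite and independent of the choice of $U_m$. Hence $L$ is real linear.

Let $E$ be a closed disk containing all $\Omega_m$, and let $y\notin U(E)$. The curve $U(\partial\Omega_m)$ is contractible in $U(E)$. The polygonal boundary curve of $U_m$ is uniformly close to it, because $U$ is uniformly continuous on $E$ and the boundary edges are short. So for large $m$ this curve avoids a fixed disk around $y$ and has winding number zero there. By Lemma~\ref{lem:range}, $U_m(v_m)$ stays outside that disk. Thus $L(U)\in U(E)$.

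For $U=r_\alpha^\vartheta$ we may take $U_m=r_\alpha^{O_m}$. Theorem~\ref{th:gkz} gives a point $w$, now written in the coordinate $z$, such that
\[
\alpha v_m+\bar\alpha\,O_m(v_m)\to\alpha w+\bar\alpha\,\vartheta(w)\qquad\text{for all }\alpha
\]
along the ultrafilter. Taking $\alpha=1$ and $\alpha=i$ gives $v_m\to w$ and $O_m(v_m)\to\vartheta(w)$. This contradicts $\varepsilon_m\ge\varepsilon$. Hence $\varepsilon_m\to0$.

Two vertices $v,v'$ of a face satisfy $|v-v'|=|O_m(v)-O_m(v')|\le\kappa|v-v'|+2\varepsilon_m$. So all faces have diameter at most $2\varepsilon_m/(1-\kappa)$, and (ii) follows.
\end{proof}

\begin{theorem}\label{th:rigidity}
For every $\kappa<1$ and $\varepsilon>0$ there is a $\delta>0$ with the following property. Let $\Omega$ be a polygon of diameter at most $1$, and let $O:\Omega\to\C$ be any map that satisfies $\Lip(\kappa,\delta)$. Let $O'$ be a t-embedding of $\Omega$ that agrees with $O$ at the boundary vertices and has $\Resp(O')\supset\Resp(O)$. Then
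\[
\sup_\Omega|O'-O|\le\varepsilon .
\]
\end{theorem}

\begin{proof}
Otherwise there are counterexamples $\Omega_m,O_m,O_m'$ with $\delta_m\to0$. After translations, $0\in\Omega_m$ and $O_m(0)=0$. On a maximal $\delta_m$-separated subset of $\Omega_m$ the map $O_m$ is $\kappa$-Lipschitz. Extend this restriction by zero on $|z|\ge1+1/\kappa$, and then to a $\kappa$-Lipschitz map $\vartheta_m$ on $\C$. We have $|\vartheta_m-O_m|\le2\delta_m$ on $\Omega_m$. Pass to a subsequence along which $\vartheta_m\to\vartheta$ uniformly.

The boundary edges are null, so $\Lip(\kappa,\delta_m)$ forces them to be shorter than $\delta_m$. By Lemma~\ref{lem:approx}, every $U\in\Sol$ is approximated on the boundary vertices by elements of $\Resp(O_m)\subset\Resp(O'_m)$. Theorem~\ref{th:convergence} gives $O_m'-\vartheta\to0$ uniformly. Since also $O_m-\vartheta\to0$, this is a contradiction.
\end{proof}

Together with \eqref{eq:measurement}, this gives the following.

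\begin{corollary}\label{cor:moves}
Let $\kappa,\varepsilon,\delta$ be as above, and let $O$ be a t-embedding of diameter at most $1$ that satisfies $\Lip(\kappa,\delta)$.
\begin{enumerate}
\item Every t-embedding obtained from $O$ by a finite sequence of Miquel moves or star-triangle moves is $\varepsilon$-close to $O$.
\item If $O$ comes from an incircular net, then every incircular net with the same lifted boundary and the same boundary spin correlations has a lift that is $\varepsilon$-close to that of $O$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:aztec}
The assumption $\Lip(\kappa,\delta)$ cannot be imposed in the interior only. The perfect t-embeddings of the Aztec diamonds arise by local moves from a t-embedding with four triangular faces. They converge to a maximal surface that is strictly spacelike in the interior \cite{CR,BNR}. All of them have the same response as the four triangles, whose lift is not close to that surface.
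\end{remark}

\section{Scherk surfaces}\label{sec:scherk}

A \emph{null polygon} is a closed polygonal curve $\Gamma\subset\R^{2,2}$ with $n\geq 4$ vertices and nonzero null edges. It is \emph{acausal} if nonadjacent vertices are spacelike separated. The squared distance between points on two null edges is affine in each point. So on an acausal polygon, any two points that are not on a common edge are spacelike separated. In particular, $\Gamma$ projects to the boundary of a polygon $\Omega\subset\C$.

We now describe maximal surfaces bounded by such polygons. The formulas combine the harmonic maps with step function boundary values of Sheil-Small \cite{SS} with polynomial spinors, as in twistor string theory \cite{Wit}.

Let $\HH$ be the upper half-plane, now with coordinate $\zeta$. Fix real numbers $\sigma_1<\dots<\sigma_n$ and put $P=\prod_j(\zeta-\sigma_j)$. The $j$-th \emph{arc} of $\R\cup\{\infty\}$ runs from $\sigma_j$ to $\sigma_{j+1}$, with cyclic indices. For a polynomial $N$ write $N^*(\zeta)=\ov{N(\bar\zeta)}$. If $\deg N\le n-2$, put
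\[
I[N]=-\frac1\pi\sum_j\frac{N(\sigma_j)}{P'(\sigma_j)}\arg(\zeta-\sigma_j).
\]
This harmonic function is constant on each arc and jumps by $N(\sigma_j)/P'(\sigma_j)$ at $\sigma_j$. Its differential is
\begin{equation}\label{eq:dI}
dI[N]=\frac{iN}{2\pi P}\,d\zeta+\ov{\frac{iN^*}{2\pi P}\,d\zeta}.
\end{equation}
If $N$ has no zeros in $\HH$ or at the points $\sigma_j$, let $\beta_j(N)\ge0$ be the decrease of $\arg N$ along the $j$-th arc. A real zero contributes $\pi$ times its multiplicity. Thus $\sum_j\beta_j(N)=\pi\deg N$.

\begin{lemma}\label{lem:angles}
Let $N$ be such a polynomial of degree $n-2$. If the numbers $p_j=N(\sigma_j)/P'(\sigma_j)$ are the edges of a simple counterclockwise polygon, then its interior angles are the numbers $\beta_j(N)$.
\end{lemma}

\begin{proof}
We have $\arg(p_{j+1}/p_j)\equiv\pi-\beta_j(N)$ modulo $2\pi$. So $\beta_j(N)$ is congruent to the interior angle. As that angle lies in $(0,2\pi)$, the number $\beta_j(N)$ is at least as large. Both families sum to $(n-2)\pi$.
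\end{proof}

\begin{definition}\label{def:scherk}
Let $2\le k\le n-2$. Let $a$ and $b$ be polynomials of degrees $k-1$ and $n-k-1$, with all zeros in the open lower half-plane. The map
\begin{equation}\label{eq:weierstrass}
X=(z,O)=\big(I[ab],\,I[a^*b]\big)+\text{const}:\ \HH\to\R^{2,2}
\end{equation}
is a \emph{Scherk surface} of type $(k,n)$ if the null polygon $\Gamma$ formed by its values $X_1,\dots,X_n$ on the arcs is acausal.
\end{definition}

We have $|a^*|<|a|$ and $|b^*|<|b|$ on $\HH$. By \eqref{eq:dI},
\[
|dz|^2-|dO|^2=\frac{(|a|^2-|a^*|^2)(|b|^2-|b^*|^2)}{4\pi^2|P|^2}\,|d\zeta|^2 .
\]
So $X$ is conformal, spacelike and harmonic, that is, a maximal surface.

\begin{lemma}\label{lem:graph}
A Scherk surface is the graph of an achronal map $O$ on $\Omega$ with boundary $\Gamma$. All $\beta_j(a)$ and $\beta_j(b)$ lie in $(0,\pi)$.
\end{lemma}

\begin{proof}
Near $\sigma_j$ the map $X$ accumulates on the edge $X_{j-1}X_j$. Thus $X$ traverses $\Gamma$ once along the boundary of $\HH$. The map $z$ has positive Jacobian, so the number of preimages of a point off $\partial\Omega$ is the winding number of the projection of $\Gamma$. Since $z$ is open, it is a diffeomorphism onto the interior of $\Omega$. Then $O$ is continuous on $\Omega$ and locally $1$-Lipschitz in the interior. A segment between two points of $\Omega$ splits into pieces inside $\Omega$ and pieces that join two boundary points. Hence $O$ is achronal.

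By Lemma~\ref{lem:angles} we have $\beta_j(a)+\beta_j(b)<2\pi$, and both terms are positive. The squared distance from $X_{j-1}$ to $X_{j+1}$ is $4|p_j||p_{j+1}|\sin\beta_j(a)\sin\beta_j(b)$, where $p_j=\Delta_jz$. It is positive, so both angles are less than $\pi$.
\end{proof}

Although the surface is smooth, its response is of the same kind as that of a finite graph.

\begin{lemma}\label{lem:scherkresponse}
Up to additive constants, the solutions with bounded coefficient on a Scherk surface are the functions $I[fb]$, where $f$ is a real polynomial of degree at most $k-1$.
\end{lemma}

\begin{proof}
With $f=Fa+\bar Fa^*$, Equations~\eqref{eq:solution} and~\eqref{eq:dI} give
\[
dU=\frac{ifb}{2\pi P}\,d\zeta+\ov{\frac{ifb^*}{2\pi P}\,d\zeta}.
\]
Since $|b^*|<|b|$, this form is closed if and only if $f$ is holomorphic. With $g=f/a$ and the Blaschke product $\Theta=a^*/a$, we have
\[
g=F+\bar F\Theta,\qquad F=\frac{g-\bar g\,\Theta}{1-|\Theta|^2}.
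\]
If $F$ is bounded, then $g$ is bounded and $g-\bar g\Theta\to0$ at the real axis. The second fact means that $\Im f\to0$ there. By reflection $f$ is a real entire function, and by the first fact it is a polynomial of degree at most $k-1$.

Conversely, let $f$ be such a polynomial. Then $g-\bar g\Theta$ is smooth on the closed half-plane, including infinity, and vanishes on its boundary. The function $1-|\Theta|^2$ vanishes there exactly to first order. So $F$ is bounded.
\end{proof}

\section{Maximal t-embeddings}\label{sec:maximal}

\begin{definition}
A t-embedding is \emph{maximal} if it has the same lifted boundary and the same response as a Scherk surface. An incircular net is \emph{maximal} if its t-embedding is.
\end{definition}

Let $\mathrm{Gr}_{>0}(k,n)$ be the set of $k$-dimensional subspaces of $\R^n$ whose Pl\"ucker coordinates are all positive. We call a planar bipartite graph \emph{well-connected of type $(k,n)$} if it is a reduced graph for $\mathrm{Gr}_{>0}(k,n)$ in the sense of \cite{Pos} and has no interior vertex of degree two. A quad graph with $2k$ boundary edges is \emph{well-connected} if it has $k$ train tracks, each simple and with ends on the boundary, and any two of them cross exactly once. These are the graphs of the rhombus tilings of the regular $2k$-gon. The dual of the subdivision into triangles is then well-connected of type $(k,2k)$.

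We need the following known result. Part (i) combines Postnikov's parametrization \cite{Pos} with the origami--amplituhedron correspondence of Galashin \cite{Gal}. Part (ii) combines the parametrization of Galashin and Pylyavskyy \cite{GP} with the identification of s-embeddings as t-embeddings in \cite{KLRR,CLR1}.

\begin{theorem}\label{th:known}
Let $2\le k\le n-2$ and $C\in\mathrm{Gr}_{>0}(k,n)$. Let $\lambda\in C\otimes\C$ and $\tilde\lambda\in C^\perp\otimes\C$ have nonzero entries, and put $(\lambda_{n+1},\tilde\lambda_{n+1})=(-1)^{k-1}(\lambda_1,\tilde\lambda_1)$. Suppose that $\lambda_j$ turns clockwise and $\tilde\lambda_j$ turns counterclockwise, at each step by an angle in $(0,\pi)$, and that the total angles are $(k-1)\pi$ and $(k+1)\pi$. Suppose also that the polygon with edges $\lambda_j\tilde\lambda_j$ is simple.
\begin{enumerate}
\item Every well-connected graph of type $(k,n)$ is dual to a t-embedding with boundary edges $(\lambda_j\tilde\lambda_j,\bar\lambda_j\tilde\lambda_j)$ and response \eqref{eq:measurement}, unique up to translation. Up to gauge, its edge lengths are the unique weights with boundary measurement $C$.
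\item Let $n=2k$, let $C$ be isotropic for $\sum_j(-1)^jx_j^2$, and let $\tilde\lambda_j=\pm(-1)^j\lambda_j$ with a fixed sign. If the graph comes from a well-connected quad graph, then the weights come from unique positive Ising couplings, and the t-embedding is that of an incircular net with these couplings.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:maximal}
Let $O$ be a Scherk surface of type $(k,n)$.
\begin{enumerate}
\item Every well-connected graph of type $(k,n)$ is dual to exactly one t-embedding with the boundary and the response of $O$. If $b=\pm a$ and the graph comes from a well-connected quad graph, it is the t-embedding of an incircular net.
\item The dimer weights up to gauge, and the Ising couplings, depend only on the graph and on $\sigma_1,\dots,\sigma_n$. They do not depend on $a$ and $b$.
\item Miquel moves and star-triangle moves preserve maximality.
\item Let $\kappa,\varepsilon,\delta$ be as in Theorem~\ref{th:rigidity}. If $O$ satisfies $\Lip(\kappa,\delta)$ and $\Omega$ has diameter at most $1$, then all these t-embeddings are $\varepsilon$-close to $O$.
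\end{enumerate}
\end{theorem}

\begin{proof}
Put $t_j=|P'(\sigma_j)|^{-1/2}$ and
\[
C=\{(t_jf(\sigma_j))_j: f\in\R[\zeta],\ \deg f<k\},\qquad \lambda_j=t_ja(\sigma_j),\qquad \tilde\lambda_j=(-1)^{n-j}t_jb(\sigma_j).
\]
The Pl\"ucker coordinates of $C$ are positive multiples of Vandermonde determinants, so $C\in\mathrm{Gr}_{>0}(k,n)$. Note that $1/P'(\sigma_j)=(-1)^{n-j}t_j^2$, and that $\sum_jN(\sigma_j)/P'(\sigma_j)=0$ whenever $\deg N\le n-2$. Hence $\tilde\lambda\in C^\perp\otimes\C$. If $n=2k$, the same identity shows that $C$ is isotropic.

At step $j$, the entry $\lambda_j$ turns clockwise by $\beta_j(a)$ and $\tilde\lambda_j$ turns counterclockwise by $\pi-\beta_j(b)$. These angles lie in $(0,\pi)$ by Lemma~\ref{lem:graph}, and their totals are $(k-1)\pi$ and $(k+1)\pi$. By \eqref{eq:weierstrass}, the edges of $\Gamma$ are $(\lambda_j\tilde\lambda_j,\bar\lambda_j\tilde\lambda_j)$. By Lemma~\ref{lem:scherkresponse}, the response of $O$ is \eqref{eq:measurement}. So (i) follows from Theorem~\ref{th:known}, and (ii) holds because $C$ depends only on the $\sigma_j$. The moves preserve the response, which gives (iii). Part (iv) is Theorem~\ref{th:rigidity}.
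\end{proof}

\begin{remark}
In \cite{ADMPS} the Ising weights are constant along the associated family. Part (ii) is a statement of the same kind: one set of weights serves all Scherk surfaces of a given type with the same marked points.
\end{remark}

\section{The Plateau problem}\label{sec:plateau}

In $\Lor$ we can prescribe the boundary. The edges of an acausal null polygon in $\Lor$ point alternately to the future and to the past, so there is an even number $n=2k$ of them.

We use the theorem of Jenkins and Serrin \cite{JS}, in the dual form of Akamine and Fujino \cite{AF}; see also \cite{BW}. Label the sides of a polygon $\Omega$ alternately by $+$ and $-$. Suppose that the two classes have equal total length. Suppose also that, for every other polygon in $\Omega$ whose vertices are vertices of $\Omega$, each class makes up less than half of its perimeter. Then there is a spacelike maximal graph over the interior of $\Omega$ that extends continuously to the boundary, with slope $\pm1$ along the sides. Its conformal parametrization is the Poisson integral of a step function whose values are the lifted vertices.

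\begin{lemma}\label{lem:plateau}
Every acausal null polygon $\Gamma\subset\Lor$ bounds a Scherk surface of type $(k,2k)$ with $b=\pm a$. It is the only maximal graph with this boundary.
\end{lemma}

\begin{proof}
Orient $\Gamma$ counterclockwise and label its edges by their time direction. The height increments around any polygon with vertices on $\Gamma$ sum to zero. Along a chord between nonadjacent vertices, the increment is smaller in absolute value than the length. This gives the conditions above. Let $Q$ be the resulting maximal graph. It is unique by the comparison principle.

Up to constants, its parametrization is $(z,Q)=(I[N_1],I[N_2])$, where $N_2$ is real. The map $z$ is an orientation-preserving diffeomorphism, so $N_1$ has no zeros in $\HH$. After a M\"obius transformation of $\HH$ we may assume $\deg N_1=n-2$. By \eqref{eq:dI}, conformality reads
\[
N_1N_1^*=N_2^2 .
\]
So $N_1$ and $N_2$ have the same real zeros, with the same multiplicities, and $N_2$ has even degree $n-2$. Both the jumps of $Q$ and the numbers $P'(\sigma_j)$ alternate in sign. Hence all $N_2(\sigma_j)$ have the same sign, and each arc contains an even number of zeros. Two zeros on the $j$-th arc would give $\beta_j(N_1)\ge2\pi$, contradicting Lemma~\ref{lem:angles}.

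Thus all zeros of $N_1$ lie in the open lower half-plane, and $N_1$ is coprime to $N_1^*$. It follows that $N_1=a_0^2$ and $N_2=\pm a_0a_0^*$ for a polynomial $a_0$ of degree $k-1$. According to the sign, take $(a,b)=(a_0,a_0)$ or $(a,b)=(ia_0,-ia_0)$.
\end{proof}

\begin{theorem}\label{th:plateau}
Let $\Gamma\subset\Lor$ be an acausal null polygon with $2k$ edges, and let $\Omega$ be the polygon bounded by its projection.
\begin{enumerate}
\item For every well-connected quad graph with $2k$ boundary edges, there is exactly one maximal incircular net with this graph whose lift has boundary $\Gamma$.
\item For all $\kappa<1$ and $\varepsilon>0$ there is a $\delta>0$, independent of $\Gamma$, with the following property. Suppose that $\Omega$ has diameter at most $1$. Suppose that the heights of the vertices of $\Gamma$ differ by at most $\delta$ from those of a $\kappa$-Lipschitz maximal graph $\vartheta$ over $\Omega$. Then the lift of every maximal incircular net with boundary $\Gamma$ is $\varepsilon$-close to $\vartheta$.
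\end{enumerate}
\end{theorem}

\begin{proof}
A Scherk surface with boundary in $\Lor$ lies in $\Lor$, since it is the Poisson integral of its boundary values. So the surface $Q$ of Lemma~\ref{lem:plateau} is the only one with boundary $\Gamma$. Part (i) now follows from Theorem~\ref{th:maximal}.

For (ii), the length $\ell$ of a side of $\Omega$ satisfies $\ell\le\kappa\ell+2\delta$. Hence $|Q-\vartheta|\le\delta':=5\delta/(1-\kappa)$ on $\partial\Omega$. By the comparison principle for the maximal surface equation, the same bound holds on $\Omega$. Therefore $Q$ satisfies $\Lip\big(\frac{1+\kappa}2,\frac{4\delta'}{1-\kappa}\big)$. For small $\delta$, Theorem~\ref{th:rigidity} shows that every maximal net with boundary $\Gamma$ is $\varepsilon/2$-close to $Q$. We choose $\delta$ so small that also $\delta'\le\varepsilon/2$.
\end{proof}

\begin{corollary}
Let $\vartheta$ be a $\kappa$-Lipschitz maximal graph in $\Lor$ over a neighborhood of a closed, smoothly bounded Jordan domain $D$. For each $k$ choose any well-connected quad graph with $2k$ boundary edges. Then for large $k$ there are maximal incircular nets with these graphs whose boundaries converge to $\partial D$ and whose lifts converge uniformly to $\vartheta$.
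\end{corollary}

\begin{proof}
Take $k$ equally spaced points on $\partial D$ and lift them to $\vartheta$. Above each chord, insert the point that is joined to both endpoints by null segments and lies in their future. This gives a null polygon within $O(1/k)$ of $\vartheta$.

It is acausal for large $k$. Indeed, two vertices that are not spacelike separated have distance $O(1/k)$, so their indices differ by a bounded amount. After rescaling by $k$, a sequence of such nonadjacent pairs would have a subsequence that converges to two nonadjacent vertices of a periodic null zigzag along a spacelike line. These are spacelike separated, a contradiction. Now apply Theorem~\ref{th:plateau}, after scaling $D$ to diameter less than $1$.
\end{proof}

\begin{thebibliography}{ADMPS}
\small
\bibitem[ADMPS]{ADMPS} N.~C. Affolter, F. Dellinger, C. M\"uller, D. Polly, N. Smeenk. Discrete Lorentz surfaces and s-embeddings II: maximal surfaces. arXiv:2411.19055.
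\bibitem[AF]{AF} S. Akamine, H. Fujino. Duality of boundary value problems for minimal and maximal surfaces. arXiv:1909.00975.
\bibitem[AC]{AC} G. Alessandrini, E. Cabib. EIT and the average conductivity. \emph{J. Inverse Ill-Posed Probl.} 16, 2008.
\bibitem[AIM]{AIM} K. Astala, T. Iwaniec, G. Martin. \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}. Princeton University Press, 2009.
\bibitem[ALP]{ALP} K. Astala, M. Lassas, L. P\"aiv\"arinta. Calder\'on's inverse problem for anisotropic conductivity in the plane, arXiv:math/0401410; The borderlines of the invisibility and visibility for Calder\'on's inverse problem, arXiv:1109.2749.
\bibitem[AP]{AP} K. Astala, L. P\"aiv\"arinta. Calder\'on's inverse conductivity problem in the plane. \emph{Ann. of Math.} 163, 2006.
\bibitem[BCLR]{BCLR} M. Basok, D. Chelkak, B. Laslier, M. Russkikh. Harmonic functions on Tutte embeddings and linearized Monge--Amp\`ere equation. Preprint.
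\bibitem[BNR]{BNR} T. Berggren, M. Nicoletti, M. Russkikh. Perfect t-embeddings of uniformly weighted Aztec diamonds and tower graphs. \emph{Int. Math. Res. Not.}, 2024.
\bibitem[BDG]{BDG} L. Borcea, V. Druskin, F. Guevara Vasquez. Electrical impedance tomography with resistor networks. \emph{Inverse Problems} 24, 2008.
\bibitem[BW]{BW} D. Bshouty, A. Weitsman. On the Gauss map of minimal graphs. \emph{Complex Var. Theory Appl.} 48, 2003.
\bibitem[Che]{Che} D. Chelkak. Ising model and s-embeddings of planar graphs. arXiv:2006.14559.
\bibitem[CLR1]{CLR1} D. Chelkak, B. Laslier, M. Russkikh. Dimer model and holomorphic functions on t-embeddings of planar graphs. \emph{Proc. Lond. Math. Soc.} 126, 2023.
\bibitem[CLR2]{CLR2} D. Chelkak, B. Laslier, M. Russkikh. Bipartite dimer model: perfect t-embeddings and Lorentz-minimal surfaces. arXiv:2109.06272.
\bibitem[CR]{CR} D. Chelkak, S. Ramassamy. Fluctuations in the Aztec diamonds via a space-like maximal surface in Minkowski 3-space. arXiv:2002.07540.
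\bibitem[CIM]{CIM} E. Curtis, D. Ingerman, J. Morrow. Circular planar graphs and resistor networks. \emph{Linear Algebra Appl.} 283, 1998.
\bibitem[FKR]{FKR} D. Faraco, Y. Kurylev, A. Ruiz. G-convergence, Dirichlet to Neumann maps and invisibility. arXiv:1311.5466.
\bibitem[Gal]{Gal} P. Galashin. Amplituhedra and origami, I: tree level. arXiv:2410.09574.
\bibitem[GP]{GP} P. Galashin, P. Pylyavskyy. Ising model and the positive orthogonal Grassmannian. arXiv:1807.03282.
\bibitem[GT]{GT} D. Gilbarg, N. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.
\bibitem[Gle]{Gle} A. Gleason. A characterization of maximal ideals. \emph{J. Analyse Math.} 19, 1967.
\bibitem[JS]{JS} H. Jenkins, J. Serrin. Variational problems of minimal surface type II. \emph{Arch. Rational Mech. Anal.} 21, 1966.
\bibitem[K\.Z]{KZ} J.-P. Kahane, W. \.Zelazko. A characterization of maximal ideals in commutative Banach algebras. \emph{Studia Math.} 29, 1968.
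\bibitem[KLRR]{KLRR} R. Kenyon, W.~Y. Lam, S. Ramassamy, M. Russkikh. Dimers and circle patterns. arXiv:1810.05616.
\bibitem[Mah]{Mah} R. Mahfouf. From the planar Ising model to quasiconformal mappings. arXiv:2512.20361.
\bibitem[Par]{Park} S.~C. Park. Conformal invariance of the FK-Ising model on Lorentz-maximal s-embeddings. arXiv:2512.10142.
\bibitem[Pos]{Pos} A. Postnikov. Total positivity, Grassmannians, and networks. arXiv:math/0609764.
\bibitem[SS]{SS} T. Sheil-Small. On the Fourier series of a step function. \emph{Michigan Math. J.} 36, 1989.
\bibitem[Wit]{Wit} E. Witten. Perturbative gauge theory as a string theory in twistor space. \emph{Comm. Math. Phys.} 252, 2004.
\end{thebibliography}

\end{document}
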